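# A direct proof of the rank–border rank gap for powers of the W tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zuiddam proved that the $n$-th Kronecker power of the $k$-party W tensor has border rank $2^n$ and rank at least $k2^n-o(2^n)$. We prove this from the definitions. Given a decomposition that is too short, we find one point at which every summand vanishes but the tensor does not. The argument uses no algebras, no induction and no earlier rank bound. For every $k\ge4$ it also makes the error term exponentially smaller.

## 1. Introduction

The rank $\mathrm R(t)$ of a tensor $t$ is the least number of simple tensors that sum to $t$. The border rank $\underline{\mathrm R}(t)$ is the least $r$ such that $t$ is a limit of tensors of rank at most $r$. Let

$$
W_k=e_1\otimes e_0\otimes\cdots\otimes e_0+\cdots+e_0\otimes\cdots\otimes e_0\otimes e_1\in(\mathbb C^2)^{\otimes k},
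$$

and let $W_k^{\otimes n}\in(\mathbb C^{2^n})^{\otimes k}$ be its $n$-th Kronecker power. Throughout, $k\ge3$ and $n\ge1$.

**Theorem 1** (Zuiddam [12, Theorem 2]). *For fixed $k\ge3$,*

$$
\underline{\mathrm R}(W_k^{\otimes n})=2^n
\qquad\text{and}\qquad
\mathrm R(W_k^{\otimes n})\ge k2^n-o(2^n)\quad(n\to\infty).
$$

*In particular, the ratio of rank to border rank is at least $k-o(1)$.*

### Previous work

Zuiddam's proof rests on two earlier results. The first is Bläser's inequality [3, Theorem 7.4]: a finite-dimensional complex unital associative algebra $A$ with radical $N$ satisfies

$$
\mathrm R(A)\ge\dim A-\dim N^{2m-1}+2\dim N^m\qquad(m\ge1).
$$

Applied to $\mathbb C[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, this settles $k=3$. The second is an inequality of Chen, Chitambar, Duan, Ji and Winter [6], which passes to larger $k$:

$$
\mathrm R(W_k^{\otimes n})\ge \mathrm R(W_3^{\otimes n})+(k-3)(2^n-1).
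$$

The simplest earlier proof I know follows this route, with Bläser's inequality derived by the substitution method as in Landsberg's book [9, Chapter 5].

Other known arguments give weaker or different statements. The bound $(k-1)(2^n-1)+1$ of [6], which also follows from the theory of persistent tensors [7, 8], gives only the limiting ratio $k-1$. For $k=3$ and other tensors, Landsberg and Michałek [10] obtain the ratio $5/2$. As noted in [12], the ratio $3$ also follows from Bläser's bound for truncated polynomial algebras [4] and the smoothability of those algebras.

### What is new

We give a short direct proof of the following inequality, from which Theorem 1 follows in a few lines. Write $[n]=\{1,\dots,n\}$.

**Theorem 2.** *If $d_1,\dots,d_k\ge0$ are integers with $d_1+\dots+d_k\ge n-1$, then*

$$
\mathrm R(W_k^{\otimes n})\ \ge\ \sum_{j=1}^k\#\{S\subseteq[n]:|S|>d_j\}.
$$

Section 2 contains the complete proofs of both theorems. Section 3 compares the argument with the earlier one. Section 4 shows that Theorem 2 recovers Zuiddam's bound for every finite $n$, and improves its error term when $k\ge4$.

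## 2. The proof

Index the coordinates of $\mathbb C^{2^n}$ by the subsets of $[n]$. Write $a(S)$ for the coordinates of a vector $a$, and $e_S$ for the standard basis vectors. Each term in the expansion of $W_k^{\otimes n}$ assigns every element of $[n]$ to exactly one of the $k$ factors. So, as a $k$-linear form, $W_k^{\otimes n}$ is

$$
T(a_1,\dots,a_k)=\sum_{P_1\sqcup\dots\sqcup P_k=[n]}a_1(P_1)\cdots a_k(P_k),\tag{1}
$$

where the parts are ordered and may be empty.

### Proof of Theorem 2

Let $H_j=\operatorname{span}\{e_S:|S|>d_j\}$. Suppose that

$$
T(a_1,\dots,a_k)=\sum_{i=1}^r f_{i1}(a_1)\cdots f_{ik}(a_k)\tag{2}
$$

with linear forms $f_{ij}$. Choose pairwise disjoint sets $I_1,\dots,I_k\subseteq[r]$, with union as large as possible, such that for each $j$ the forms $(f_{ij})_{i\in I_j}$ are linearly independent on $H_j$.

If $r<\sum_j\dim H_j$, then $|I_j|<\dim H_j$ for some $j$. Since $T$ is symmetric, we may assume $j=1$. We construct a point at which (2) is zero and (1) is not.

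**The first vector.** Since $|I_1|<\dim H_1$, there is a nonzero $a_1\in H_1$ with $f_{i1}(a_1)=0$ for all $i\in I_1$. Then $f_{i1}(a_1)=0$ also for every $i\notin I_1\cup\dots\cup I_k$, because otherwise $i$ could be added to $I_1$.

**The other vectors.** Let $S_1$ be a set of least size with $a_1(S_1)\ne0$. Since $|S_1|\ge d_1+1$, its complement has at most $d_2+\dots+d_k$ elements. Partition the complement into sets $S_2,\dots,S_k$ with $|S_j|\le d_j$. Independent forms on $H_j$ can take any prescribed values there. So for each $j\ge2$ there is a vector

$$
a_j\in e_{S_j}+H_j\qquad\text{with}\qquad f_{ij}(a_j)=0\ \text{ for all } i\in I_j.
$$

Every summand of (2) now vanishes at $(a_1,\dots,a_k)$.

**The value of (1).** For every $j$, the set $S_j$ has least size in the support of $a_j$. For $j\ge2$ it is the only set of that size in the support. A nonzero term of (1) therefore has $|P_j|\ge|S_j|$ for all $j$. Both sides sum to $n$, so equality holds throughout. This forces $P_j=S_j$ for $j\ge2$, and hence also $P_1=S_1$. Thus

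$$
T(a_1,\dots,a_k)=a_1(S_1)\ne0,
$$

a contradiction. $\square$

### Proof of Theorem 1

**Rank.** Apply Theorem 2 with every $d_j$ equal to $d=\lceil n/3\rceil$, which is allowed because $k\ge3$. The number of subsets of $[n]$ of size at most $d$ is at most

$$
\sum_{S\subseteq[n]}2^{d-|S|}=2^d(3/2)^n\le2\cdot1.89^n.
$$

Hence $\mathrm R(W_k^{\otimes n})\ge k2^n-2k\cdot1.89^n$.

**Border rank.** This part is standard. We have

$$
W_k=\lim_{\varepsilon\to0}\frac{(e_0+\varepsilon e_1)^{\otimes k}-e_0^{\otimes k}}{\varepsilon}.
$$

Taking $n$-th Kronecker powers exhibits $W_k^{\otimes n}$ as a limit of tensors of rank at most $2^n$.

Conversely, by (1), the slice $T(\cdot,\cdot,e_\varnothing,\dots,e_\varnothing)$ is a $2^n\times2^n$ permutation matrix. The corresponding slice is singular for every tensor of rank less than $2^n$, and hence for every limit of such tensors. So $\underline{\mathrm R}(W_k^{\otimes n})=2^n$. $\square$

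## 3. Comparison and credit

The argument belongs to the family of substitution arguments, which remove summands by imposing linear conditions. These go back to Pan [11]; see also [2, Appendix B]. Disjoint families of independent forms appear in the technique of Alder and Strassen [1], presented in [5, Chapter 17]. The spaces $H_j$ are the powers of the radical in Zuiddam's algebra, and the idea of substituting along those powers is Bläser's [3].

With its citations unfolded, the earlier proof of the rank inequality has four steps:

1. Apply the substitution lemma repeatedly in two factors. This leaves subspaces $U,V\subseteq A$ complementary to $N^m$.
2. Prove that, for any such $U$ and $V$, the products $uv$ span $A$ modulo $N^{2m-1}$.
3. Bound the rank of the remaining tensor by flattening in the third factor.
4. Handle the other $k-3$ factors by the separate reduction of [6].

The proof above treats all $k$ factors alike and chooses the sets $I_j$ simultaneously. Maximality then supplies a single vector $a_1$ that kills all unassigned summands. We only have to test this vector against one partition of $[n]$. As a result, there is no remaining tensor to analyse, no spanning lemma to prove, and no reduction to $k=3$. The only facts used are that an underdetermined homogeneous linear system has a nonzero solution, and that a linear system with independent rows is solvable. In particular, Theorem 2 holds over every field.

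## 4. Quantitative consequences

Nothing in this section is needed for Theorem 1. Put $B(d)=\sum_{b=0}^d\binom nb$, so that Theorem 2 reads

$$
\mathrm R(W_k^{\otimes n})\ge k2^n-\sum_{j=1}^kB(d_j).\tag{3}
$$

### Zuiddam's finite bound

Theorem 11 of [12] states that

$$
\mathrm R(W_k^{\otimes n})\ge(k-1)2^n-(k-3)+\max_{m\ge1}g(m),
\qquad g(m)=B(2m-2)-2B(m-1).\tag{4}
$$

For $m\ge n/2$ we have

$$
g(m+1)-g(m)=\binom n{2m-1}+\binom n{2m}-2\binom nm\le0,
$$

so the maximum is attained at some $m\le\lceil n/2\rceil$. For such $m$, take

$$
(d_1,\dots,d_k)=(m-1,\ m-1,\ n-2m+1,\ 0,\dots,0).
$$

These numbers are nonnegative and sum to $n-1$. Since $B(n-2m+1)=2^n-B(2m-2)$, inequality (3) becomes exactly (4).

### A smaller error term

**Corollary 3.** *Let $c_k=k(k-1)^{1/k-1}$. Then*

$$
\mathrm R(W_k^{\otimes n})\ge k2^n-k(k-1)\,c_k^{\,n}.
$$

*Proof.* In (3), take every $d_j$ equal to $d=\lceil n/k\rceil$, and use

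$$
B(d)\le\sum_{S\subseteq[n]}(k-1)^{d-|S|}=(k-1)^d\Bigl(\frac k{k-1}\Bigr)^n\le(k-1)\,c_k^{\,n}.\qquad\square
$$

Here $c_k=2^{h(1/k)}$, where $h$ is the binary entropy function. So $c_3\approx1.890$, $c_4\approx1.755$, and $c_k$ decreases to $1$.

In the choice that gives (4), one of $d_1,d_2,d_3$ is at least $(n-1)/3$. Hence, for every $k$, the bound (4) falls short of $k2^n$ by at least

$$
\binom n{\lceil(n-1)/3\rceil}=c_3^{\,n-o(n)}.
$$

Corollary 3 therefore has an exponentially smaller error term for every fixed $k\ge4$. The gain from (3) is already visible in small cases:

| $k$ | $n$ | bound (4), from [12] | bound (3) | $(d_1,\dots,d_k)$ |
|---|---|---|---|---|
| 4 | 5 | 99 | 104 | $(1,1,1,1)$ |
| 4 | 10 | 3567 | 3752 | $(3,2,2,2)$ |
| 5 | 10 | 4590 | 4885 | $(2,2,2,2,1)$ |
| 10 | 10 | 9705 | 10140 | $(1,\dots,1,0)$ |
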